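\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\half}{(-\Delta)^{\frac12}}
\newcommand{\lu}{\underline{u}}
\newcommand{\lv}{\underline{v}}
\newcommand{\ou}{\overline{u}}
\newcommand{\ov}{\overline{v}}

\begin{document}
\title[A conformally invariant system with mixed order]{A short proof of the classification of solutions to a conformally invariant system with mixed order and exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Dai and Qin which classifies the solutions of
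\[
\half u=e^{pv},\qquad -\Delta v=u^{4}\qquad\text{in }\R^{2}
\]
with $p>0$ and $\int_{\R^2}u^4\dd x<+\infty$. Their hypothesis that $u$ grows at most polynomially is not needed. The main step is a pointwise estimate for the ratio of $u$ to its Kelvin transform. It allows the method of moving spheres to be run once, for every value of the total curvature, without the Hardy--Littlewood--Sobolev inequality and without asymptotic formulas for $u$ or $v$.
\end{abstract}
\maketitle

{\small {\bf Keywords:} Classification of solutions; Conformal invariance; Mixed order systems; Exponential nonlinearity; Moving spheres.

{\bf 2020 MSC} Primary: 35M30; Secondary: 35A02, 35B50, 35R11.}

\section{Introduction}

The subject of this paper is the conformally invariant planar system
\begin{equation}\label{PDE}
\begin{cases}
\half u(x)=e^{pv(x)}, & x\in\R^{2},\\[2pt]
-\Delta v(x)=u^{4}(x), & x\in\R^{2},
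\end{cases}
\end{equation}
with $p\in(0,+\infty)$, under the finite total curvature condition $\int_{\R^2}u^4\dd x<+\infty$.

As in \cite{DQ}, a \emph{classical solution} is a pair $(u,v)$ satisfying \eqref{PDE} at every point, with $v\in C^2(\R^2)$, $u\in C^{1,\epsilon}_{loc}(\R^2)$ for some $\epsilon>0$, and $(1+|x|^3)^{-1}u\in L^1(\R^2)$. For such $u$,
\begin{equation}\label{defn}
\half u(x)=\frac1{4\pi}\int_{\R^2}\frac{D_zu(x)}{|z|^3}\dd z,\qquad D_zu(x):=2u(x)-u(x+z)-u(x-z).
\end{equation}
This is the usual principal value integral, normalized so that the fundamental solution is $\frac{1}{2\pi|x|}$.

\smallskip

When $p=\frac32$, the substitution $u=e^{v/2}$ turns the two lines of \eqref{PDE} into the scalar equations
\[
\half u=u^3\qquad\text{and}\qquad-\Delta v=e^{2v}\qquad\text{in }\R^2 .
\]
Chen and Li \cite{CL} classified the solutions of the second one with $e^{2v}\in L^1(\R^2)$. The first one is a fractional Yamabe equation. Its integral form was treated by Chen, Li and Ou \cite{CLO} with moving planes and by Li \cite{Li} with moving spheres.

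Yu \cite{Yu} studied a system in $\R^4$ which couples a power with an exponential. Dai and Qin \cite[Theorem 1.1]{DQ} then classified the solutions of \eqref{PDE} with finite total curvature, assuming that $u\geq0$ and that $u(x)=O(|x|^K)$ at infinity for some $K$. Their result was extended to coupled nonlinearities by Guo and Peng \cite{GP}, who keep the growth hypothesis, and to general nonlinearities by Peng \cite{Peng}. Analogues in $\R^3$ and $\R^4$ can be found in \cite{CDH,DDZ,DF,HN}.

The proof in \cite{DQ} first determines the behavior of $v$ and $u$ at infinity, by means of an $\exp^L+L\ln L$ inequality. It then moves spheres using the Hardy--Littlewood--Sobolev inequality, with separate arguments according as the total curvature is above, below or equal to $6\pi/p$. The recent paper \cite{CDH} follows the same scheme. Our purpose is to give a much shorter proof, which yields the following form of the theorem.

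\begin{thm}\label{thm0}
Let $p\in(0,+\infty)$, and let $(u,v)$ be a classical solution of \eqref{PDE} with $\int_{\R^2}u^4\dd x<+\infty$. Then there are $\mu>0$ and $x_0\in\R^2$ such that
\begin{equation}\label{conclu1}
u(x)=\Big(\frac6p\Big)^{\frac14}\Big(\frac{\mu}{1+\mu^2|x-x_0|^2}\Big)^{\frac12},\qquad
v(x)=\frac3{2p}\ln\frac{(6/p)^{\frac16}\,\mu}{1+\mu^2|x-x_0|^2}.
\end{equation}
In particular,
\begin{equation}\label{conclu2}
\int_{\R^2}u^4\dd x=\frac{6\pi}p,\qquad\int_{\R^2}e^{pv}\dd x=\Big(\frac6p\Big)^{\frac14}\frac{2\pi}{\sqrt\mu}.
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{thm0} contains \cite[Theorem 1.1]{DQ}, and it assumes neither $u\geq0$ nor $u=O(|x|^K)$. No result of \cite{DQ} is used in the proof. The systems in dimension $n\geq3$ which are also studied in \cite{DQ} are not considered here.
\end{rem}

Let us describe the ideas of the proof and where they come from. Take $p=1$.

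First, we pass to integral equations. The formula for $u$ comes from testing the first equation with the Poisson kernel. The formula for $v$ needs only a one-sided bound on a logarithmic potential and the mean value property, as in \cite{Lin,HN}.

Next, we compare $(u,v)$ with its Kelvin transform in a disk. The key observation is that the integral equation for $u$ expresses $1$ as an average:
\[
1=\int_{\R^2}\frac{e^{v(y)}}{2\pi\,u(x)\,|x-y|}\dd y .
\]
Hence a uniform error $\delta$ in $v$ causes a relative error of at most $\delta$ in $u$, however large $e^v$ may be. In the other direction, a relative error $\theta$ in $u$, confined to a small set, causes an error much smaller than $\theta$ in $v$. So the set where the comparison fails is either empty or not small (Lemma \ref{key}). This replaces all the $L^q$ estimates in the moving sphere argument of \cite{DQ}. It also lets us treat all values of the total curvature together: that value only decides which of the two pairs is the smaller one, and we do not have to compute it beforehand.

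The comparison identities \eqref{Iu} and \eqref{Iv}, and the choice of direction according to the total curvature, are taken from \cite{DQ}. Maximum principles on sets of small measure were brought into the method of moving planes by Berestycki and Nirenberg \cite{BN}; see \cite{FKT} for a version for moving spheres. Dividing by a positive solution is a classical device \cite{PW}. Lemma \ref{decay} uses the Jensen inequality argument of Brezis and Merle \cite{BM}, and an estimate of this type serves a similar purpose in \cite{HN}. Disks that bisect the mass appear in Frank and Lieb \cite{FL}. The last step is the calculus lemma of Li and Zhu \cite{LZ} and Li and Zhang \cite{LZ1}, whose short proof we include.

\smallskip

The proof occupies Section 2. The letter $C$ stands for positive constants, which may depend on the solution and may change at each occurrence, and $|E|$ is the Lebesgue measure of $E$.

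\section{Proof of Theorem \ref{thm0}}

Let $(u,v)$ be as in Theorem \ref{thm0}. The pair $(p^{\frac14}u,\ pv+\frac14\ln p)$ solves \eqref{PDE} with $p=1$, and this substitution respects \eqref{conclu1} and \eqref{conclu2}. We therefore assume $p=1$, and we set
\[
\alpha:=\frac1{2\pi}\int_{\R^2}u^4\dd x .
\]
We will use the Poisson kernel $P_t(x)=\frac{t}{2\pi}(t^2+|x|^2)^{-\frac32}$, $t>0$. Its Fourier transform is $e^{-t|\xi|}$ (see \cite[Chapter III]{St}), and
\begin{equation}\label{poisson}
\half P_t=-\partial_tP_t,\qquad\int_t^{+\infty}P_s(x)\dd s=\frac1{2\pi}(t^2+|x|^2)^{-\frac12}.
\end{equation}

\medskip

We begin with the integral representations of $u$ and $v$.

\begin{lem}\label{repu}
For every $x\in\R^2$,
\begin{equation}\label{IEu}
u(x)=\frac1{2\pi}\int_{\R^2}\frac{e^{v(y)}}{|x-y|}\dd y .
\end{equation}
In particular, $u>0$.
\end{lem}

\begin{proof}
For smooth $\varphi\in W^{2,4/3}(\R^2)$ we have $\|D_z\varphi\|_{L^{4/3}}\leq C\min\{1,|z|^2\}\|\varphi\|_{W^{2,4/3}}$. By \eqref{defn} and Minkowski's inequality,
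\begin{equation}\label{W2}
\|\half\varphi\|_{L^{4/3}}\leq C\|\varphi\|_{W^{2,4/3}} .
\end{equation}
If $\varphi\in C_c^\infty(\R^2)$, we integrate the identity $\int\varphi\,D_zu=\int u\,D_z\varphi$ against $|z|^{-3}\dd z$ and obtain
\[
\int_{\R^2}e^v\varphi\dd y=\int_{\R^2}u\,\half\varphi\dd y .
\]
Take $\varphi(y)=\chi(y/R)P_t(x-y)$, where $\chi$ is a radially nonincreasing cutoff function equal to $1$ near $0$, and let $R\to+\infty$. The left side converges by monotone convergence. The right side converges by \eqref{W2}, because $u\in L^4$ and $\varphi\to P_t(x-\cdot)$ in $W^{2,4/3}$. In view of \eqref{poisson}, the limit is
\[
(P_t*e^v)(x)=-\partial_t(P_t*u)(x).
\]
Now $(P_t*u)(x)\to u(x)$ as $t\to0$, while $|P_t*u|\leq\|P_t\|_{L^{4/3}}\|u\|_{L^4}=Ct^{-\frac12}\to0$ as $t\to+\infty$. Integrating over $t\in(0,+\infty)$ and using \eqref{poisson} gives \eqref{IEu}.
\end{proof}

\begin{lem}\label{repv}
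There is a constant $\gamma$ such that, for every $x\in\R^2$,
\begin{equation}\label{IEv}
v(x)=\frac1{2\pi}\int_{\R^2}\ln\Big(\frac{1+|y|}{|x-y|}\Big)u^4(y)\dd y+\gamma .
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta(x)$ be the first term on the right. Since $u^4$ is continuous and integrable, $\zeta$ is continuous and $-\Delta\zeta=u^4$ in the sense of distributions. So $h:=v-\zeta$ is harmonic. From $|x-y|\leq(1+|x|)(1+|y|)$ and $v\leq e^v$ we get $h(x)\leq e^{v(x)}+\alpha\ln(1+|x|)$. For $x\neq0$ we average this over $B_{|x|}(x)$, where $|y|\leq2|x|$, and use \eqref{IEu} at the origin:
\begin{align*}
h(x)&\leq\frac{2|x|}{\pi|x|^2}\int_{\R^2}\frac{e^{v(y)}}{|y|}\dd y+\alpha\ln(1+2|x|)=\frac{4u(0)}{|x|}+\alpha\ln(1+2|x|).
\end{align*}
Thus, for fixed $x$, the maximum $m_R$ of $h$ on $\overline{B_R(x)}$ is $O(\ln R)$. The gradient estimate for the nonnegative harmonic function $m_R-h$ gives $|\nabla h(x)|\leq\frac2R(m_R-h(x))\to0$ as $R\to+\infty$. Hence $h$ is constant.
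\end{proof}

\medskip

We now set up the method of moving spheres. Fix a center $a\in\R^2$. For $\lambda>0$ we rescale the disk $B_\lambda(a)$ to the unit disk by putting
\[
u_\lambda(x):=\lambda^{\frac12}u(a+\lambda x),\qquad v_\lambda(x):=v(a+\lambda x)+\tfrac32\ln\lambda .
\]
This pair solves \eqref{PDE} with the same $\alpha$, so Lemmas \ref{repu} and \ref{repv} apply to it. With $x^*:=x/|x|^2$, its Kelvin transform is
\[
u_\lambda^*(x):=|x|^{-1}u_\lambda(x^*),\qquad v_\lambda^*(x):=v_\lambda(x^*)-3\ln|x| .
\]
We compare the two pairs on the punctured disk $B:=\{0<|x|<1\}$. A change of variables gives
\begin{equation}\label{mass}
\int_Bu_\lambda^4\dd x=\int_{|x-a|<\lambda}u^4\dd x,\qquad\int_B(u_\lambda^*)^4\dd x=\int_{|x-a|>\lambda}u^4\dd x .
\end{equation}
For $x,y\neq0$ let
\[
d(x,y):=|x|\,|x^*-y|=|y|\,|x-y^*|=\big(|x-y|^2+(1-|x|^2)(1-|y|^2)\big)^{\frac12},
\]
\[
H(x,y):=\frac1{2\pi}\Big(\frac1{|x-y|}-\frac1{d(x,y)}\Big),\qquad G(x,y):=\frac1{2\pi}\ln\frac{d(x,y)}{|x-y|}.
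\]
For distinct $x,y\in B$ we have $|x-y|<d(x,y)\leq2$. Since $\ln s\leq s/2$, it follows that
\begin{equation}\label{kernels}
0<H(x,y)\leq\frac1{2\pi|x-y|},\qquad0<G(x,y)\leq\frac1{2\pi}\ln\frac2{|x-y|}\leq\frac1{2\pi|x-y|}.
\end{equation}

\begin{lem}\label{ident}
For $\lambda>0$ and $x\in B$,
\begin{align}
u_\lambda^*(x)-u_\lambda(x)&=\int_BH(x,y)\big(e^{v_\lambda^*}-e^{v_\lambda}\big)(y)\dd y,\label{Iu}\\
v_\lambda^*(x)-v_\lambda(x)&=\int_BG(x,y)\big((u_\lambda^*)^4-u_\lambda^4\big)(y)\dd y+(3-\alpha)\ln\frac1{|x|}.\label{Iv}
\end{align}
Moreover,
\begin{equation}\label{avg}
\int_BH(x,y)e^{v_\lambda(y)}\dd y\leq u_\lambda(x),\qquad\int_BH(x,y)e^{v_\lambda^*(y)}\dd y\leq u_\lambda^*(x).
\end{equation}
\end{lem}

\begin{proof}
We omit the subscript $\lambda$. Write \eqref{IEu} at $x$ and at $x^*$, and substitute $y\mapsto y^*$ in the integrals over $\{|y|>1\}$. The Jacobian is $|y|^{-4}$, and $|x||y||x^*-y^*|=|x-y|$. This gives
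\[
2\pi u(x)=\int_B\Big(\frac{e^{v(y)}}{|x-y|}+\frac{e^{v^*(y)}}{d(x,y)}\Big)\dd y,\qquad
2\pi u^*(x)=\int_B\Big(\frac{e^{v(y)}}{d(x,y)}+\frac{e^{v^*(y)}}{|x-y|}\Big)\dd y,
\]
and \eqref{Iu} and \eqref{avg} follow. Next, \eqref{IEv} gives
\[
v(x^*)-v(x)=\frac1{2\pi}\int_{\R^2}\ln\Big(\frac{|x-y|}{|x^*-y|}\Big)u^4(y)\dd y=\alpha\ln|x|-\int_{\R^2}G(x,y)u^4(y)\dd y .
\]
Since $G(x,y^*)=-G(x,y)$, the same substitution turns the last integral into $\int_BG(x,y)(u^4-(u^*)^4)(y)\dd y$. This proves \eqref{Iv}.
\end{proof}

The only pointwise information on $u$ at infinity that we need is the following.

\begin{lem}\label{decay}
If $\alpha>3$, then $|x-a|u(x)$ is bounded on $\R^2$.
\end{lem}

\begin{proof}
By \eqref{mass} we can fix $\lambda$ so large that $m:=\int_B(u_\lambda^*)^4\dd y\leq\frac{2\pi}3$. Let $\nu$ be the probability measure $m^{-1}(u_\lambda^*)^4\dd y$ on $B$. The last term in \eqref{Iv} is negative and $v_\lambda$ is bounded on $B$. So \eqref{kernels} and Jensen's inequality give, for $x\in B$,
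\[
e^{3v_\lambda^*(x)}\leq C\exp\Big(\int_B\ln\frac2{|x-y|}\dd\nu(y)\Big)\leq C\int_B\frac{2}{|x-y|}\dd\nu(y).
\]
Integrating in $x$, we find $e^{v_\lambda^*}\in L^3(B)$. By \eqref{kernels}, $H(x,\cdot)$ is bounded in $L^{3/2}(B)$ uniformly in $x$. Hence \eqref{Iu} and H\"older's inequality show that $u_\lambda^*$ is bounded on $B$. Finally,
\begin{equation}\label{sup}
\sup_Bu_\lambda^*=\lambda^{-\frac12}\sup_{|x-a|>\lambda}|x-a|u(x),
\end{equation}
and the lemma follows.
\end{proof}

We now order the two pairs according to the sign of $3-\alpha$:
\[
(\lu_\lambda,\lv_\lambda;\ \ou_\lambda,\ov_\lambda):=
\begin{cases}
(u_\lambda,v_\lambda;\ u_\lambda^*,v_\lambda^*)&\text{if }\alpha\leq3,\\
(u_\lambda^*,v_\lambda^*;\ u_\lambda,v_\lambda)&\text{if }\alpha>3.
\end{cases}
\]
In both cases Lemma \ref{ident} gives, for $x\in B$,
\begin{gather}
\ou_\lambda(x)-\lu_\lambda(x)=\int_BH(x,y)\big(e^{\ov_\lambda}-e^{\lv_\lambda}\big)(y)\dd y,\label{A}\\
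\ov_\lambda(x)-\lv_\lambda(x)\geq\int_BG(x,y)\big(\ou_\lambda^4-\lu_\lambda^4\big)(y)\dd y,\label{B}\\
\int_BH(x,y)e^{\lv_\lambda(y)}\dd y\leq\lu_\lambda(x).\label{C}
\end{gather}
Define
\[
M_\lambda:=\sup_B\lu_\lambda,\qquad E_\lambda:=\{x\in B\mid\ou_\lambda(x)<\lu_\lambda(x)\}.
\]
If $\alpha\leq3$, then $M_\lambda=\lambda^{\frac12}\sup_{B_\lambda(a)}u$, which tends to $0$ as $\lambda\to0$. If $\alpha>3$, then $M_\lambda\leq C\lambda^{-\frac12}$ by \eqref{sup} and Lemma \ref{decay}. In both cases,
\begin{equation}\label{M}
M_\lambda\text{ is locally bounded in }\lambda\in(0,+\infty),\qquad\inf_{\lambda>0}M_\lambda=0 .
\end{equation}
From here on the value of $\alpha$ plays no role. The next lemma is the main step.

\begin{lem}\label{key}
Let $\lambda>0$.

\emph{(i)} If $E_\lambda\neq\emptyset$, then $M_\lambda^8|E_\lambda|\geq\frac\pi{16}$.

\emph{(ii)} If $E_\lambda=\emptyset$, then either $\ou_\lambda\equiv\lu_\lambda$ in $B$, or $\ou_\lambda>\lu_\lambda$ everywhere in $B$.
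\end{lem}

\begin{proof}
We omit the subscript $\lambda$.

(i) Put
\[
\theta:=\sup_B\Big(1-\frac{\ou}{\lu}\Big)\in(0,1],\qquad\kappa:=4M^4\sqrt{|E|/\pi}.
\]
Since $\ou\geq(1-\theta)\lu$ and $1-(1-\theta)^4\leq4\theta$, we have $\lu^4-\ou^4\leq4\theta M^4\mathbf 1_E$ in $B$. Among sets of measure $|E|$, the integral of $|x-y|^{-1}$ in $y$ is largest on the disk centered at $x$. Therefore \eqref{B} and \eqref{kernels} give
\[
\lv(x)-\ov(x)\leq4\theta M^4\int_E\frac{\dd y}{2\pi|x-y|}\leq\kappa\theta\qquad\text{for all }x\in B .
\]
It follows that $e^{\lv}-e^{\ov}\leq(1-e^{-\kappa\theta})e^{\lv}\leq\kappa\theta e^{\lv}$. By \eqref{A} and \eqref{C},
\[
\lu(x)-\ou(x)\leq\kappa\theta\int_BH(x,y)e^{\lv(y)}\dd y\leq\kappa\theta\,\lu(x)\qquad\text{for all }x\in B .
\]
Thus $\theta\leq\kappa\theta$. Hence $\kappa\geq1$, which is the assertion.

(ii) Suppose $\ou\geq\lu$ and $\ou\not\equiv\lu$. By continuity, $\ou>\lu$ on a nonempty open set. As $G$ and $H$ are positive, \eqref{B} gives $\ov>\lv$ in $B$, and then \eqref{A} gives $\ou>\lu$ in $B$.
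\end{proof}

\begin{prop}\label{sym}
For every $a\in\R^2$ there is $\lambda>0$ such that $u_\lambda^*\equiv u_\lambda$ in $B$.
\end{prop}

\begin{proof}
Suppose that there is no such $\lambda$ for some $a$. Let $\Lambda:=\{\lambda>0\mid E_\lambda=\emptyset\}$. By Lemma \ref{key} (ii),
\begin{equation}\label{strict}
\ou_\lambda>\lu_\lambda\quad\text{in }B\qquad\text{for every }\lambda\in\Lambda .
\end{equation}

\emph{Step 1. Starting the sphere.} By \eqref{M} there is $\lambda$ with $M_\lambda^8<\frac1{16}$. Since $|E_\lambda|\leq\pi$, Lemma \ref{key} (i) shows that $\lambda\in\Lambda$.

\emph{Step 2. Moving the sphere.} For each $x\in B$, the difference $\ou_\lambda(x)-\lu_\lambda(x)$ is continuous in $\lambda$. Hence $\Lambda$ is closed in $(0,+\infty)$. If $\lambda_0\in\Lambda$, then \eqref{strict} shows that $\mathbf 1_{E_\lambda}\to0$ pointwise in $B$ as $\lambda\to\lambda_0$. So $|E_\lambda|\to0$ by dominated convergence. By \eqref{M} and Lemma \ref{key} (i), $E_\lambda=\emptyset$ for $\lambda$ near $\lambda_0$. Hence $\Lambda$ is also open, and $\Lambda=(0,+\infty)$.

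Now choose $\lambda$ so that $B_\lambda(a)$ carries exactly half of $\int_{\R^2}u^4\dd x$. By \eqref{mass}, $\int_B\ou_\lambda^4\dd x=\int_B\lu_\lambda^4\dd x$, which contradicts \eqref{strict}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm0}]
Let $g:=u^{-2}\in C^1(\R^2)$. Given $a\in\R^2$, take $\lambda$ from Proposition \ref{sym} and put $b_a:=g(a)/\lambda^2>0$. The identity $u_\lambda^*=u_\lambda$ and the differentiability of $g$ at $a$ give, as $|z|\to+\infty$,
\[
g(a+z)=\frac{|z|^2}{\lambda^2}\,g\Big(a+\frac{\lambda^2z}{|z|^2}\Big)=b_a|z|^2+\nabla g(a)\cdot z+o(|z|).
\]
Equivalently,
\[
g(x)=b_a|x|^2+\big(\nabla g(a)-2b_aa\big)\cdot x+o(|x|)\qquad\text{as }|x|\to+\infty .
\]
The left side does not depend on $a$, so neither do the two coefficients on the right. Thus $\nabla g(a)=2b(a-x_0)$ for all $a$, with fixed $b>0$ and $x_0\in\R^2$. Since $g>0$, there are $A,t>0$ such that
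\[
u(x)=A\,(t^2+|x-x_0|^2)^{-\frac12}.
\]
By \eqref{poisson} and the first equation in \eqref{PDE},
\[
e^{v(x)}=\half u(x)=2\pi AP_t(x-x_0)=At\,(t^2+|x-x_0|^2)^{-\frac32}.
\]
Hence $-\Delta v=6t^2(t^2+|x-x_0|^2)^{-2}$, and the second equation in \eqref{PDE} gives $A^4=6t^2$. With $\mu=1/t$, this is \eqref{conclu1} for $p=1$. Finally, $\int_{\R^2}u^4\dd x=\pi A^4/t^2=6\pi$ and $\int_{\R^2}e^v\dd x=2\pi A=6^{\frac14}\,2\pi/\sqrt\mu$, which is \eqref{conclu2}.
\end{proof}

\end{document}
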